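\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\Join}{Join}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\id}{id}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Separable equivalence and the join of cohomological supports}
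\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ and $B$ be truncated polynomial algebras over a field, with exponents $n_1,\dots,n_c$ and $m_1,\dots,m_{c'}$. We prove that if $A$ and $B$ are separably equivalent, then $c=c'$ and $\sum 1/n_i=\sum 1/m_i$. In particular, cyclic $p$-groups of different orders never have separably equivalent modular group algebras. This settles the cyclic case of a question of Linckelmann, and also the case of abelian $p$-groups of rank at most $p$. The proof attaches cohomological supports to Kodaira--Spencer classes and uses that these supports are joined under tensor products.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field and let $A,B$ be finite dimensional $k$-algebras. One says that $A$ \emph{separably divides} $B$ if the bimodule $A$ is a direct summand of $V\otimes_BU$ for some bimodules $U,V$ that are finitely generated and projective on either side. If the same pair also exhibits $B$ as a summand of $U\otimes_AV$, the algebras are \emph{separably equivalent}. The notion is due to Kadison \cite{Kad95} and Linckelmann \cite{Lin11}. It matters in modular representation theory because a block of a finite group is separably equivalent to the group algebra of its defect group.

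Linckelmann has asked how much of a finite $p$-group $P$ is remembered by the separable equivalence class of $kP$ in characteristic $p$, and in particular whether the order of $P$ is; see \cite{Lin18,Pea17}. Over the $p$-adic integers the order is easy to recover, since it is the least power of $p$ that kills all extensions between lattices. Over $k$ the question has been open even for cyclic groups. The standard invariants, namely complexity, representation type and the dimension of the stable category, agree for all nontrivial cyclic $p$-groups. The best result known to us is that of Peacock \cite{Pea17}, who separated $k[x]/(x^n)$ from the other algebras $k[x]/(x^m)$ when $n\le 6$.

Our main result gives a new numerical invariant, for any number of variables and over any field.

\begin{theorem}[Theorem \ref{main}]
Let $A=k[x_1,\dots,x_c]/(x_i^{n_i})$ and $B=k[y_1,\dots,y_{c'}]/(y_i^{m_i})$, with all exponents at least $2$. If $A$ separably divides $B$, then $c\le c'$, and if $c=c'$ then $\sum 1/n_i\ge \sum 1/m_i$. Hence $c$ and $\sum 1/n_i$ are invariant under separable equivalence.
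\end{theorem}

\begin{corollary}[Corollaries \ref{abelian} and \ref{blocks}]
Let $k$ have characteristic $p$, and let $P,P'$ be nontrivial finite $p$-groups with $kP$ and $kP'$ separably equivalent. If $P$ is cyclic, or if both groups are abelian and $P$ has rank at most $p$, then $P\cong P'$.
\end{corollary}

The hypothesis $c=c'$ cannot be dropped. We will see that the group algebra of every cyclic $p$-group separably divides $k(C_p\times C_p)$. So over $k$, in contrast to the $p$-adic case, the order is not monotone under separable division. We do not settle the question for arbitrary $p$-groups, nor for all abelian ones.

One step of the proof is an analogue of the theorem of Dao and Sanders \cite{DS} that, over a complete intersection, the cohomological support of a Tor-independent tensor product is the geometric join of the supports of the factors. We attach supports to extension classes instead of modules, and let $\delta(R)$ be the largest number of parameters in a family of $R$-modules whose Kodaira--Spencer class has full support. In a fixed codimension this number is monotone under separable division. It is too coarse by itself, since it vanishes for every $k[x]/(x^n)$. However, the join formula shows that full support survives in tensor powers, and there the exponents become visible:
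\[\lim_{m\to\infty}\frac{\delta(R^{\otimes m})}{m}=\sum_{i=1}^c\Bigl(1-\frac2{n_i}\Bigr).\]

Several other ideas are borrowed. Peacock already compared algebras by tensoring them with auxiliary ones. Measuring a module category by the top extension classes of families is due to Oppermann \cite{Opp09}. The limit above is the central charge of the potential $\sum x_i^{n_i}$, and Carqueville and Runkel \cite{CR16} observed that the central charge is preserved by \emph{graded} orbifold equivalences in characteristic zero, by reading off the degree of a residue. Our upper bound for $\delta$ is a degree count of the same kind, in a residue pairing of the type studied by Kapustin and Li \cite{KL03} and Murfet \cite{Mur13}. The new difficulty is that our bimodules have no grading and the potential may be a $p$th power.

Section 2 contains background. The main theorem is proved in Section 3, apart from the upper bound for $\delta$, which is the subject of Section 4. In Section 5 we deduce the corollaries for groups and blocks. Section 6 has examples, among them a converse in one variable, and some open questions.

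\section{Background}

\subsection{The ring of cohomological operators}

Throughout, $k$ is a field and modules are finitely generated unless stated otherwise. A \emph{truncated polynomial algebra} of codimension $c\ge1$ is an algebra
\[R=k[x_1,\dots,x_c]/(f_1,\dots,f_c),\qquad f_j=x_j^{n_j},\quad n_j\ge2 .\]
We set $\lambda(R)=\sum_j 1/n_j$. Both $\codim R$ and $\lambda(R)$ are additive under tensor products over $k$. For a field extension $L$ of $k$ we write
\[R_L=R\otimes_kL,\qquad Q=L[x_1,\dots,x_c],\qquad S=L[\chi_1,\dots,\chi_c],\]
where $\deg\chi_j=2$. For an $R_L$-module $M$ we write $E(M)=\Ext^*_{R_L}(M,M)$.

Lift the differential of a free resolution of $M$ to $Q$ and expand its square as a combination of the $f_j$. The coefficients define the cohomological operators, which give a homomorphism from $S$ to the center of $E(M)$. It is independent of the choices, and $E(M)$ is a finitely generated $S$-module \cite{Eis80,Gul74}. We will compute with the following model.

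\begin{theorem}[{Shamash, Eisenbud \cite[Theorems 7.1 and 7.2]{Eis80}}]\label{shamash}
Let $\eps\colon F\to M$ be a finite free resolution of $M$ over $Q$. There are endomorphisms $\sigma_a$ of $F$ of degree $2|a|-1$, for $a\in\mathbb N^c$, such that $\sigma_0$ is the differential and
\[D(\chi)=\sum_a\sigma_a\chi^a\qquad\text{satisfies}\qquad D(\chi)^2=\sum_j f_j\chi_j .\]
If $\Gamma$ is the graded dual of $S$, then $R_L\otimes_QF\otimes_L\Gamma$ with differential $D(\chi)$ is a free resolution of $M$ over $R_L$, on which the $\chi_j$ act as the cohomological operators.
\end{theorem}

Thus the $S$-module $E(M)$ is the homology of the complex
\begin{equation}\label{model}
\Hom_Q(F,M)\otimes_LS,\qquad \beta\longmapsto\beta D(\chi).
\end{equation}
We can take $F$ of length $c$, for instance the Koszul complex of the operators $x_j\otimes1-1\otimes x_j$ on $Q\otimes_LM$. We extend $\eps$ by zero to all of $F$, so that $\eps D(\chi)=0$.

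\subsection{Cohomological supports and the geometric join}

\begin{definition}
The \emph{cohomological support} $V^*(\alpha)$ of a homogeneous class $\alpha\in E(M)$ is the zero set of $\ann_S\alpha$ in $\PP^{c-1}$, over an algebraic closure of $L$. We say that $\alpha$ has \emph{full support} if $\ann_S\alpha=0$.
\end{definition}

For $\alpha=\id_M$ this is the support $V^*(M)$ of Avramov and Buchweitz \cite{AB00}. In particular, the identity of the residue field has full support.

The \emph{join} of disjoint closed sets $Y,Y'$ of a projective space is the union of all lines meeting both, with the convention $\Join(Y,\emptyset)=Y$. Suppose $Y\subseteq\PP^{c-1}$ and $Y'\subseteq\PP^{c'-1}$, where these two spaces sit in $\PP^{c+c'-1}$ as complementary coordinate subspaces. Then the affine cone over $\Join(Y,Y')$ is the product of the cones over $Y$ and $Y'$.

The theorem of Dao and Sanders \cite{DS} says that $V^*(M\otimes_RN)=\Join(V^*(M),V^*(N))$ for nonzero modules over a local complete intersection with $\Tor_{>0}^R(M,N)=0$. We need an analogue for classes, but only for external products, where it is much easier to prove.

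\subsection{Separable division}

Write $A\mid B$ if $A$ separably divides $B$. This relation is transitive and is preserved by extension of the ground field. Tensoring the bimodules shows that $A\mid B$ implies $A^{\otimes m}\mid B^{\otimes m}$. Separably equivalent algebras divide each other, and we use nothing else about them.

If $U,V$ witness $A\mid B$, then $\Phi=U\otimes_A-$ and $\Psi=V\otimes_B-$ are exact functors, and the identity functor is a direct summand of $\Psi\Phi$. Consequently $\Phi$ is injective on all Ext groups.

\subsection{Matrix factorizations}

A \emph{matrix factorization} of an element $W$ of a commutative ring is a finite free $\mathbb Z/2$-graded module $F$ with an odd endomorphism $D_F$ such that $D_F^2=W$. For two factorizations of $W$, the module $\Hom(F,G)$ is a $\mathbb Z/2$-graded complex with differential
\[[D,v]=D_Gv-(-1)^{|v|}vD_F .\]
Its even homology is the group of morphisms in the homotopy category. The supertrace $\str$ on $\End(F)$ vanishes on boundaries and on odd elements, and the pairing $(v,v')\mapsto\str(vv')$ identifies $\End(F)$ with its dual.

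\section{Joins of supports and separable division}

This section is devoted to the following theorem.

\begin{theorem}\label{main}
Let $A$ and $B$ be truncated polynomial algebras over $k$ with $A\mid B$. Then $\codim A\le\codim B$. If the codimensions are equal, then $\lambda(A)\ge\lambda(B)$.
\end{theorem}

We begin by describing how supports of classes behave under tensor products and under separable division.

\begin{prop}\label{join}
Let $R,R'$ be truncated polynomial algebras, and let $M,M'$ be modules over $R_L$ and $R'_L$. For nonzero homogeneous classes $\alpha\in E(M)$ and $\alpha'\in E(M')$, the class $\alpha\otimes\alpha'\in E(M\otimes_LM')$ satisfies
\[V^*(\alpha\otimes\alpha')=\Join(V^*(\alpha),V^*(\alpha')).\]
In particular, if $\alpha$ and $\alpha'$ have full support, then so does $\alpha\otimes\alpha'$.
\end{prop}

\begin{proof}
Resolve $M\otimes_LM'$ by the tensor product of two resolutions. If $\tilde d$ and $\tilde d'$ lift their differentials, then the square of the lifted total differential is $\tilde d^2\otimes1+1\otimes\tilde d'^2$. So the K\"unneth isomorphism $E(M\otimes_LM')\cong E(M)\otimes_LE(M')$ is linear over the ring of operators $S\otimes_LS'$. The submodule generated by $\alpha\otimes\alpha'$ is therefore isomorphic to $(S/\ann\alpha)\otimes_L(S'/\ann\alpha')$. Its support in affine space is the product of the cones over $V^*(\alpha)$ and $V^*(\alpha')$.
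\end{proof}

\begin{lemma}\label{transport}
Suppose $A\mid B$, and let $\Phi=U_L\otimes_{A_L}-$. For every $A_L$-module $M$ and every homogeneous $\alpha\in E(M)$, we have $\dim V^*(\Phi\alpha)\ge\dim V^*(\alpha)$.
\end{lemma}

\begin{proof}
Let $S_A$ and $S_B$ be the two rings of operators. The ring homomorphism $\Phi\colon E(M)\to E(\Phi M)$ is injective and preserves degrees, and it maps $S_A\alpha$ into $E(\Phi M)\cdot\Phi\alpha$. Since $S_B$ acts centrally, the latter is a finitely generated graded module over $S_B/\ann\Phi\alpha$. Comparing the growth of Hilbert functions gives $\dim S_A/\ann\alpha\le\dim S_B/\ann\Phi\alpha$.
\end{proof}

Next we introduce the classes to which these results will be applied. Let $\partial$ be a $k$-derivation of $L$ and let $M$ be an $R_L$-module. Extend scalars along the homomorphism
\[L\to L[\eta]/(\eta^2),\qquad a\mapsto a+\eta\,\partial(a),\]
and regard the result $M^\partial$ as an $R_L$-module through the standard inclusion of $L$ in $L[\eta]/(\eta^2)$. Concretely, if $x_j$ acts on $M$ by the matrix $X_j$, then it acts on $M^\partial$ by $X_j+\eta\,\partial X_j$. There is an exact sequence
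\[0\to M\to M^\partial\to M\to0,\]
whose class we call $\kappa_\partial(M)\in E^1(M)$. If a free resolution of $M$ has differential $d$, written in matrices, then $d+\eta\,\partial d$ gives a resolution of $M^\partial$. Hence $\kappa_\partial(M)$ is represented, up to sign, by the chain map $\partial d$.

\begin{definition}
A \emph{family with $d$ parameters} over $R$ is an $R_L$-module $M$, where $L=k(s_1,\dots,s_d)$. With $\partial_i=\partial/\partial s_i$, its \emph{Kodaira--Spencer class} is
\[\kappa(M)=\kappa_{\partial_1}(M)\cdots\kappa_{\partial_d}(M)\in E^d(M).\]
The family is \emph{nondegenerate} if $\kappa(M)$ has full support. Let $\delta(R)$ be the supremum of the numbers of parameters of nondegenerate families over $R$.
\end{definition}

The residue field is a nondegenerate family with no parameters, so $\delta(R)\ge0$.

\begin{lemma}\label{formal}
Let $A$ and $B$ be truncated polynomial algebras.
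\begin{enumerate}
\item If $A$ and $B$ have nondegenerate families with $d$ and $d'$ parameters, then $A\otimes_kB$ has one with $d+d'$ parameters.
\item If $A\mid B$ and $\codim A=\codim B$, then $\delta(A)\le\delta(B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), take families over $k(s)$ and $k(s')$, and extend both to $L=k(s,s')$, obtaining modules $M$ and $M'$. The derivations in each set of variables kill the matrices of the other family, so $\kappa(M\otimes_LM')=\pm\kappa(M)\otimes\kappa(M')$. Now apply Proposition \ref{join}.

For (2), the bimodule $U$ is defined over $k$, so $\Phi(M^\partial)=(\Phi M)^\partial$ and $\kappa(\Phi M)=\Phi\kappa(M)$. By Lemma \ref{transport}, this class has full support if $\kappa(M)$ does.
\end{proof}

To construct nondegenerate families we need two tests. The first detects full support over the polynomial ring.

\begin{lemma}\label{top}
If $\alpha\in E^c(M)$ has nonzero image $\bar\alpha$ in $\Ext^c_Q(M,M)$, then $\alpha$ has full support.
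\end{lemma}

\begin{proof}
Use the complex \eqref{model} with $F$ of length $c$. Project it onto $\Hom_Q(F_c,M)\otimes_LS$, and then onto $\Ext_Q^c(M,M)\otimes_LS$. For $a\ne0$ the map $\sigma_a$ vanishes on $F_c$, so this $S$-linear projection kills boundaries. It sends a cycle representing $\alpha$ to $\bar\alpha\otimes1$, whose annihilator is zero.
\end{proof}

The second is a form of the classical fact that the different annihilates the kernel of restriction.

\begin{lemma}\label{jacobian}
Let $\varphi\colon Q\to T=L[y_1,\dots,y_c]$ be an $L$-algebra homomorphism with Jacobian determinant $\Delta$, and let $M$ be a finite dimensional $T$-module. Then $\Delta$ annihilates the kernel of $\Ext^c_T(M,M)\to\Ext^c_Q(M,M)$.
\end{lemma}

\begin{proof}
Set $Z=\End_L(M)$, a module over $T\otimes_LT$. The Koszul resolutions of the diagonals give
\[\Ext^c_T(M,M)=Z\Big/\sum_j[y_j,Z],\qquad \Ext^c_Q(M,M)=Z\Big/\sum_i[\varphi(x_i),Z].\]
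Write $\varphi(x_i)\otimes1-1\otimes\varphi(x_i)=\sum_jb_{ij}(y_j\otimes1-1\otimes y_j)$. The exterior powers of the matrix $(b_{ij})$ form a comparison map between the two resolutions, so restriction is induced by multiplication by $\det(b_{ij})$. Now follow restriction by the natural projection of the second quotient of $Z$ onto the first. The composite is multiplication by the image of $\det(b_{ij})$ in $T$, which is $\Delta$.
\end{proof}

\begin{prop}\label{lower}
If $R=k[x_1,\dots,x_c]/(x_1^n,\dots,x_c^n)$ and $c\ge n$, then $\delta(R)\ge c-2c/n-1$.
\end{prop}

\begin{proof}
For $n=2$ there is nothing to prove, so let $n\ge3$. Set $q=\lceil(2c+1)/n\rceil$ and $d=c-q$. Then $2\le q\le c$ and $d\ge c-2c/n-1$. Let $L=k(s_1,\dots,s_d)$ and $T=L[\tau_1,\dots,\tau_q,u_1,\dots,u_d]$, and consider the monomials
\[\mu_1=\tau_1^2\tau_2,\qquad \mu_j=\tau_{j-1}\tau_j\quad(2\le j\le q).\]
Their product has degree $2q+1$, and every $\tau_j$ occurs in it with exponent at most $3$. Since $qn-(2q+1)\ge2d$, we can choose quadratic monomials $\mu_{q+1},\dots,\mu_c$ in the $\tau_j$ so that $\mu_1\cdots\mu_c$ divides $(\tau_1\cdots\tau_q)^n$. Define $\varphi\colon Q\to T$ by
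\[\varphi(x_j)=\mu_j\quad(j\le q),\qquad \varphi(x_{q+i})=(s_i+u_i)\mu_{q+i}\quad(i\le d).\]
The Jacobian matrix is block triangular, and the exponent matrix of $\mu_1,\dots,\mu_q$ has determinant $1$. Therefore
\[\Delta=\frac{\mu_1\cdots\mu_c}{\tau_1\cdots\tau_q}.\]

Let $g_1,\dots,g_c$ be the regular sequence $\tau_1^n,\dots,\tau_q^n,u_1,\dots,u_d$, and set $M=T/(g_1,\dots,g_c)$. By the choice of the monomials, $\Delta$ is nonzero in $M$. Let $\rho_j$ be the class of the extension
\[0\to M\xrightarrow{g_j}T/(g_1,\dots,g_j^2,\dots,g_c)\to M\to0 .\]
The algebra $\Ext_T^*(M,M)$ is the exterior algebra over $M$ on these classes, so $\rho_1\cdots\rho_c$ generates $\Ext^c_T(M,M)\cong M$. By Lemma \ref{jacobian}, this product remains nonzero over $Q$.

Each $\mu_j$ has degree at least $2$, so $\varphi(x_j^n)\in(g_1,\dots,g_c)^2$. Hence all the extensions above are extensions of $R_L$-modules, and define classes $\rho_j'\in E^1(M)$. By Lemma \ref{top}, the product $\rho'_1\cdots\rho'_c$ has full support. Finally, the middle term of $\rho'_{q+i}$ is $M^{\partial_i}$, with $u_i$ in the role of $\eta$. So $\kappa(M)=\rho'_{q+1}\cdots\rho'_c$ is a factor of this product, and it has full support as well.
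\end{proof}

We now combine these results with the inequality $\delta(R)\le\codim R-2\lambda(R)$. That inequality is Theorem \ref{upper}, and its proof uses nothing from this section except Lemma \ref{formal}(1) and the definitions.

\begin{proof}[Proof of Theorem \ref{main}]
Applying Lemma \ref{transport} to the identity of $k$ gives $\codim A\le\codim B$. Suppose both codimensions equal $c$. Let $n_1,\dots,n_c$ be the exponents of $A$, and let $m\ge\max n_i$. The algebra $A^{\otimes m}$ is the tensor product of the $c$ algebras $(k[x]/(x^{n_i}))^{\otimes m}$. So Proposition \ref{lower} and Lemma \ref{formal}(1) give the first inequality in
\[m(c-2\lambda(A))-c\ \le\ \delta(A^{\otimes m})\ \le\ \delta(B^{\otimes m})\ \le\ m(c-2\lambda(B)).\]
The second is Lemma \ref{formal}(2), and the third is Theorem \ref{upper}. Dividing by $m$ and letting $m$ grow, we obtain $\lambda(A)\ge\lambda(B)$.
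\end{proof}

Taking $A=B$ in the last display proves the limit formula of the introduction.

\section{Vanishing of Kodaira--Spencer classes}

In this section we show that a family with too many parameters is degenerate.

\begin{theorem}\label{upper}
If $R$ is a truncated polynomial algebra of codimension $c$, then $\delta(R)\le c-2\lambda(R)$.
\end{theorem}

We test full support on the generic hypersurface. Let $L$ be an extension of $k$, and set
\[K=L(t_1,\dots,t_c),\qquad \OO=K[[x_1,\dots,x_c]],\qquad W=\sum_jt_jf_j .\]
Derivations of $K$ act on $\OO$, and on matrices over $\OO$, coefficientwise.

Give the monomial $x^a$ the \emph{order} $\sum_ja_j/n_j$, and let $\OO^{\ge r}$ be the ideal of power series all of whose monomials have order at least $r$. Then $W\in\OO^{\ge1}$. A monomial outside $(f_1,\dots,f_c)$ has order at most $\sum_j(n_j-1)/n_j$, so
\begin{equation}\label{socle}
\OO^{\ge r}\subseteq(f_1,\dots,f_c)\qquad\text{for } r>c-\lambda(R).
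\end{equation}

A \emph{weighted} free module $G$ is one with a basis whose elements $e$ have rational weights $w(e)$. It is filtered by the submodules $G^{\ge r}=\bigoplus_e\OO^{\ge r-w(e)}e$. A map of filtered modules has \emph{order at least $r$} if it raises the filtration by at least $r$. Such bounds add under composition, and they are preserved when a derivation of $K$ is applied to the entries of a matrix. An endomorphism of order at least $r$ has all its diagonal entries in $\OO^{\ge r}$.

The following lemma is our substitute for a grading. Its second step is a filtered version of a standard property of stabilizations; compare \cite{Dyc11}.

\begin{lemma}\label{filtered}
Every matrix factorization $F$ of $W$ over $\OO$ is homotopy equivalent to a weighted one $G$ such that $D_G$ has order at least $1/2$, and every even cycle of $\End(G)$ is homologous to one of order at least $0$.
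\end{lemma}

\begin{proof}
Let $X=\coker(D_F\colon F_1\to F_0)$, so that $WX=0$, and set $X^{\ge r}=\OO^{\ge r}X$. The point of this filtration is that every endomorphism of $X$ preserves it.

\emph{Step 1: construction of $G$.} Lift homogeneous generators of the associated graded module of $X$, filter the kernel of the resulting surjection by the induced filtration, and repeat. By completeness and Hilbert's syzygy theorem, we get a finite resolution $\eps\colon G_\bullet\to X$ by weighted free modules which is exact on each step of the filtration. Now lower all weights in $G_i$ by $i/2$. Then the sequence
\begin{equation}\label{strict}
\cdots\xrightarrow{\ \pi_0\ }G_2^{\ge r-1}\xrightarrow{\ \pi_0\ }G_1^{\ge r-1/2}\xrightarrow{\ \pi_0\ }G_0^{\ge r}\xrightarrow{\ \eps\ }X^{\ge r}\to0
\end{equation}
is exact for every $r$. Consequently, a map of order at least $r$ from a weighted free module into the image of $\pi_0$ lifts through $\pi_0$ to a map of order at least $r-1/2$.

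We construct maps $\pi_l$ of homological degree $2l-1$ and order at least $1/2$ such that
\[\pi_0\pi_1+\pi_1\pi_0=W,\qquad \pi_0\pi_l+\pi_l\pi_0=-\sum_{0<i<l}\pi_i\pi_{l-i}\quad(l\ge2).\]
By induction, each right hand side commutes with $\pi_0$ and has order at least $1$. It induces zero on $X$ if $l=1$, and it has positive degree if $l\ge2$. It is therefore null-homotopic, and by \eqref{strict} the usual degree-by-degree construction gives a homotopy of order at least $1/2$. Thus $G=\bigoplus G_i$, graded by parity and equipped with $D_G=\sum\pi_l$, is a matrix factorization of $W$, and $D_G$ has order at least $1/2$.

\emph{Step 2: lifting.} Let $G'$ be any matrix factorization of $W$. Regard $X$ as an even module with zero differential. Then $\Hom(G',X)$ is a complex, and
\[\eps_*\colon\Hom(G',G)\to\Hom(G',X)\]
is a surjective chain map. We claim that its kernel is acyclic.

Let $v$ be a homogeneous cycle with $\eps v=0$, and let $v_j\colon G'\to G_j$ be its lowest nonzero component. If $j>0$, the component of $[D,v]$ in $G_{j-1}$ is $\pi_0v_j$, so $\pi_0v_j=0$. If $j=0$, then $\eps v_0=0$. In both cases $v_j=\pi_0y$ for some $y\colon G'\to G_{j+1}$. The cycle $v-[D,y]$ has components only in the $G_i$ with $i>j$. Since $G_\bullet$ is finite, repeating this proves the claim.

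When $G'=G$ and $v$ has order at least $r$, each $y$ can be chosen of order at least $r-1/2$. Now let $u\colon G\to X$ be an even cycle of order at least $0$. Lift it to an even map $u_0\colon G\to G_0$ of order at least $0$. Then $[D,u_0]$ is a cycle of order at least $1/2$ in the kernel of $\eps_*$. So it equals $[D,y]$ for an even $y$ of order at least $0$ with $\eps y=0$. Hence $u$ lifts to the even cycle $u_0-y$ of $\End(G)$, which has order at least $0$.

\emph{Step 3: comparison with $F$.} The factorization $F$ also arises from a resolution, namely $0\to F_1\to F_0\xrightarrow{\eps_F}X\to0$, with $\pi_1$ the other half of $D_F$. So the claim in Step 2 holds for $F$ too. Thus $F$ and $G$ represent the same functor on the homotopy category, and there is a homotopy equivalence $\iota\colon G\to F$ with $\eps_F\iota$ homologous to $\eps$.

The even cycles of $\Hom(F,X)$ are the maps $\psi\eps_F$ with $\psi\in\End(X)$. Therefore, for any even cycle $\omega\in\End(G)$, the cycle $\eps\omega$ is homologous to $\psi\eps$ for some $\psi\in\End(X)$. Since $\psi\eps$ has order at least $0$, it lifts by Step 2 to a cycle of $\End(G)$ of order at least $0$. That cycle is homologous to $\omega$, because $\eps_*$ is a quasi-isomorphism.
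\end{proof}

The next lemma is a case of the residue duality of \cite{KL03,Mur13}. We include a proof, since we need it in every characteristic. For a matrix factorization $(G,D)$ of $W$, put $h_j=\partial D/\partial t_j$. Differentiating $D^2=W$ gives $[D,h_j]=f_j$.

\begin{lemma}\label{duality}
Let $\theta\in\End(G)$ be a homogeneous cycle that is not a boundary. Then there is a cycle $\omega\in\End(G)$ such that
\[\str(\omega h_c\cdots h_1\theta)\notin(f_1,\dots,f_c).\]
The class of this supertrace modulo $(f_1,\dots,f_c)$ depends only on the homology class of $\omega$.
\end{lemma}

\begin{proof}
Set $C=\End(G)$ and $I_0=\OO$, and define modules $I_j$, no longer finitely generated, by the exact sequences
\[0\to I_{j-1}\to I_{j-1}[1/f_j]\to I_j\to0 .\]
These are exact on the left because $f_1,\dots,f_c$ is a regular sequence. The module $I_c$ is the top local cohomology of $\OO$, so it is injective. For $a\in\OO$, the class of $a/(f_1\cdots f_c)$ in $I_c$ vanishes exactly when $a\in(f_1,\dots,f_c)$.

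Let $z_0=\theta$, and let $z_j\in C\otimes I_j$ be the image of $h_jz_{j-1}/f_j$. If $z_{j-1}$ is a cycle, then $[D,h_jz_{j-1}/f_j]=z_{j-1}$. So $z_j$ is a cycle, and the connecting homomorphism sends its class to that of $z_{j-1}$. It follows that
\[z_c=h_c\cdots h_1\theta/(f_1\cdots f_c)\]
is nonzero in $H(C\otimes I_c)$. The supertrace identifies $C\otimes I_c$ with $\Hom_\OO(C,I_c)$. Since $I_c$ is injective, it identifies $H(C\otimes I_c)$ with $\Hom_\OO(H(C),I_c)$. Both assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
Let $M$ be a nondegenerate family with $d$ parameters, over $L=k(s_1,\dots,s_d)$. We must show that $d\le c-2\lambda(R)$. By Lemma \ref{formal}(1), we may replace $R$ by $R\otimes_kR$ and double $c$, $d$ and $\lambda(R)$. So we may assume that $c+d$ is even.

Take $F$ and $D(\chi)$ as in Theorem \ref{shamash}. In the complex \eqref{model}, the class $\kappa(M)$ is represented up to sign by
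\[\eps\,(\partial_1D(\chi))\cdots(\partial_dD(\chi)).\]
The substitution $\chi_j\mapsto t_j$ identifies $K$ with the fraction field of $S$. Since $\ann_S\kappa(M)=0$, the cycle above does not become a boundary under this substitution.

Now $D=D(t)$ makes $F\otimes_Q\OO$ a matrix factorization of $W$. Extend the $\partial_i$ to $K$ by setting $\partial_it_j=0$. Then $\partial_iW=0$, so each $\partial_iD$ is an odd cycle. Their product $(\partial_1D)\cdots(\partial_dD)$ is not a boundary in $\End(F\otimes_Q\OO)$. Indeed, if it were equal to $[D,b]$, then composing with $\eps$ and using $\eps D=0$ would give the boundary $\pm\eps bD$ in $\Hom_Q(F,M)\otimes_LK$.

Choose $G$ as in Lemma \ref{filtered}, with a homotopy equivalence $\iota\colon G\to F\otimes_Q\OO$. Differentiating $D\iota=\iota D_G$ gives
\[(\partial_iD)\iota-\iota(\partial_iD_G)=-[D,\partial_i\iota].\]
Hence $\theta=(\partial_1D_G)\cdots(\partial_dD_G)$ is not a boundary in $\End(G)$. By Lemma \ref{duality}, there is a cycle $\omega$ with
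\[a=\str(\omega h_c\cdots h_1\theta)\notin(f_1,\dots,f_c).\]
As $c+d$ is even, we may take $\omega$ even. By Lemma \ref{filtered}, we may then take it of order at least $0$. Each of the other $c+d$ factors is a derivative of $D_G$, and so has order at least $1/2$. Thus $a\in\OO^{\ge(c+d)/2}$, and \eqref{socle} forces $(c+d)/2\le c-\lambda(R)$. This is the required inequality.
\end{proof}

\section{Corollaries of Theorem \ref{main}}

The case of one variable is immediate.

\begin{corollary}\label{onevar}
Over any field, and for $n,m\ge2$, the algebras $k[x]/(x^n)$ and $k[x]/(x^m)$ are separably equivalent only if $n=m$.
\end{corollary}

For the rest of this section, $k$ has characteristic $p$. If $P=C_{n_1}\times\cdots\times C_{n_r}$ is an abelian $p$-group of rank $r\ge1$, then $kP$ is the truncated polynomial algebra with exponents $n_1,\dots,n_r$. We write $\lambda(P)=\sum1/n_i$.

\begin{corollary}\label{abelian}
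Let $P$ and $P'$ be nontrivial finite abelian $p$-groups such that $kP$ and $kP'$ are separably equivalent. Then they have the same rank and $\lambda(P)=\lambda(P')$. Moreover, $P\cong P'$ in each of the following cases.
\begin{enumerate}
\item $P$ has rank at most $p$.
\item $P$ is elementary abelian.
\item No order occurs $p$ or more times among the cyclic factors of $P$.
\end{enumerate}
\end{corollary}

\begin{proof}
The first assertion is Theorem \ref{main}, applied in both directions.

For (1), cancel the cyclic factors common to the two groups, and suppose that some remain. We are left with two disjoint lists of powers of $p$, of the same length $l\le p$, whose reciprocals have the same sum. Let $n$ be the largest entry. It occurs in only one list. Multiplying the two sums by $n$ and reducing modulo $p$ shows that its multiplicity is divisible by $p$. So that list consists of $p$ copies of $n$, while the other consists of $p$ smaller numbers. The sums then differ, a contradiction.

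For (2), the elementary abelian group is the only abelian $p$-group of rank $r$ with $\lambda=r/p$.

In case (3) we have $\lambda(P)<1$, and $\sum 1/n_i$ is the base $p$ expansion of this number. Any other expression of it as a sum of negative powers of $p$ reduces to this one by repeatedly merging $p$ equal terms, so it has more terms. Since the ranks agree, the two expressions coincide.
\end{proof}

When one group is cyclic, no assumption on the other is needed.

\begin{corollary}\label{blocks}
Let $P$ and $P'$ be nontrivial finite $p$-groups. If $P$ is cyclic and $kP'$ is separably equivalent to $kP$, then $P'\cong P$.

Suppose $k$ is algebraically closed. If two separably equivalent blocks of finite groups have defect groups $P$ and $P'$, then $P\cong P'$ whenever $P$ is cyclic, or both groups are abelian and $P$ has rank at most $p$.
\end{corollary}

\begin{proof}
Every $kP'$-module $N$ is a direct summand of $\Psi(\Phi N)$, where $\Phi N$ is a $kP$-module. Since $kP$ has finite representation type, so does $kP'$. By Higman's theorem \cite{Hig54}, the group $P'$ is cyclic, and Corollary \ref{onevar} applies. The second statement follows from the first and from Corollary \ref{abelian}, because a block is separably equivalent to the group algebra of its defect group \cite{Lin11}.
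\end{proof}

\section{Questions and examples}

How much can be said about separable division beyond Theorem \ref{main}? The following criterion, a variant of the usual construction of a separability idempotent, supplies examples.

\begin{lemma}\label{criterion}
Let $A$ and $B$ be finite dimensional commutative local algebras, and let $C=B[z]/(g)$ with $g$ monic. Suppose $C$ is an $A$-algebra that is free as an $A$-module. If $g'(z)\notin\mm_AC$, then $A\mid B$.
\end{lemma}

\begin{proof}
Take $U=V=C$. In $C\otimes_BC=B[z,z']/(g(z),g(z'))$, the element
\[e=\frac{g(z)-g(z')}{z-z'}\]
is killed by $z-z'$. So $1\mapsto e$ defines a map of $A$-bimodules $A\to C\otimes_BC$. The multiplication map $C\otimes_BC\to C$ sends $e$ to $g'(z)$, which is part of an $A$-basis of $C$. Composing it with an $A$-linear map $C\to A$ that sends $g'(z)$ to $1$ gives a retraction.
\end{proof}

\begin{example}
Let $2\le n<m$, let $B=k[y]/(y^m)$, and take $g=z^n-yz-y$. In $C$ we have $y=z^n/(1+z)$, so $C\cong k[z]/(z^{nm})$. This is free over $A=k[z^m]\cong k[x]/(x^n)$. The element $g'(z)=nz^{n-1}-y$ is a unit times $z^{n-1}$ or $z^n$, so it does not lie in $z^mC$. Together with Theorem \ref{main}, this shows that over any field, and for $n,m\ge2$,
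\[k[x]/(x^n)\ \text{ separably divides }\ k[y]/(y^m)\iff n\le m .\]
\end{example}

The next example shows that Theorem \ref{main} needs the equality of codimensions.

\begin{example}
Let $k$ have characteristic $p$, and let $B=k[y_1,y_2]/(y_1^p,y_2^p)\cong k(C_p\times C_p)$. For $l=p^{a-1}$ with $a\ge2$, take $g=z^l-y_2z-y_1$. Eliminating $y_1$ gives
\[C=k[z,y_2]/(z^{p^a},y_2^p),\]
which is free over $A=k[z]/(z^{p^a})\cong kC_{p^a}$. Here $g'(z)=-y_2\notin zC$. Hence $kC_{p^a}$ separably divides $k(C_p\times C_p)$ for every $a\ge2$, although $\lambda(C_{p^a})<\lambda(C_p\times C_p)$.
\end{example}

The groups in our first question both have rank $p+1$ and $\lambda=1/p+1/p^2$, but their orders differ. So the bound on the rank in Corollary \ref{abelian}(1) is the limit of what our invariants can see.

\begin{question}
Are the modular group algebras of $(C_{p^2})^{p+1}$ and $C_p\times(C_{p^3})^p$ separably equivalent?
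\end{question}

The definition of $\delta$ makes sense for any finite group, with the cohomology ring in place of $S$.

\begin{question}
What is $\lim_m\delta(kP^{\otimes m})/m$ for a nonabelian $p$-group $P$? Is it determined by the abelian subgroups of maximal rank?
\end{question}

\end{document}
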